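\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=410pt,totalheight=620pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[british]{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}

\renewcommand{\O}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\cell}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Gar}{Gar}
\DeclareMathOperator{\md}{md}

\begin{document}
\title{Polygraphic resolutions of Artin monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We extend Garside's and Artin's presentations of an arbitrary Artin
  monoid to polygraphic resolutions. The cells of the first are
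  orientals. The second has one $n$-cell for each finite standard
  parabolic subgroup of rank $n$; it is minimal, and unique up to
  unique isomorphism.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

To make a monoid act on a set, it is enough to know generators and
relations for it. To make it act on a category, one must also know the
relations among the relations, and each further categorical dimension
calls for a further layer of this kind. A \emph{polygraphic
  resolution}~\cite{Met,GM} records all of these layers at once, as a
free higher category equivalent to the monoid; its first three
dimensions form a \emph{coherent presentation}. Every monoid has a
polygraphic resolution, and the difficulty is to find one which is
small.

For the Artin monoid $B^+(W)$ of a Coxeter group $W$, the first three
dimensions are well understood. Building on work of Tits~\cite{Tits}
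and Deligne~\cite{Del}, Gaussent, Guiraud and Malbos~\cite{GGM} gave
two coherent presentations. The first, $\Gar_3(W)$, is generated by
the non-identity elements of $W$, and its $3$-cells express
associativity. The second, $\Art_3(W)$, is generated by the simple
reflections, with a $2$-cell for each braid relation and a $3$-cell,
the \emph{Zamolodchikov relation}, for each finite standard parabolic
subgroup of rank three. They proposed the problem of extending these
to polygraphic resolutions $\Gar_\ast(W)$ and $\Art_\ast(W)$. The
general construction of~\cite{GM} does not solve it, since that
construction starts from a convergent presentation, and already the
positive braid monoid on three strands has no finite one on its
standard generators~\cite{KN}.

In this paper, we solve the problem for every Coxeter group. Our first
main result is that any Garside family, in any left-cancellative
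monoid without non-trivial invertible elements, generates a
polygraphic resolution whose cells are orientals. This gives
$\Gar_\ast(W)$. It also carries the coherent presentations of Curien,
\DJ uri\'c and Guiraud~\cite{CDG} into all dimensions, and removes
their hypotheses of noetherianity and existence of minimal common
multiples. Our second main result is that $\Art_3(W)$ extends to a
resolution with exactly one $n$-cell for each finite standard parabolic
subgroup of rank $n$, the linearised boundary of this cell being the
boundary of the corresponding Coxeter permutohedron. We show moreover
that this resolution is a retract of every other one, and that it is
unique up to unique isomorphism. There is thus a canonical system of
Zamolodchikov relations in every dimension and every type.

Abelian and topological counterparts of these results are known. On
the abelian side, there are the free resolutions of Squier~\cite{Sq},
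of Dehornoy and Lafont~\cite{DL}, and of Charney, Meier and
Whittlesey~\cite{CMW}. On the topological side,
Dobrinskaya~\cite{Dob} determined the homotopy type of the classifying
space of $B^+(W)$; see also~\cite{TT} for the corresponding
presentation of $B^+(W)$ as a topological monoid, and~\cite{Oz,Pao}
for proofs by discrete Morse theory. Our method joins two existing
ideas. One is to prove a resolution acyclic by contracting it, as with
the normalisation strategies of~\cite{GM}; for us, the contraction
will be a map into a lax slice. The other is Brown's method of
collapsing schemes~\cite{Br}, and the schemes we use are close
relatives of those in~\cite{Br,Oz,Pao}. Polygraphic forms of the bar
construction and of Brown's method are also discussed
in~\cite{GGM,Gui}. The point on which our argument turns is that all
the collapses we need take place along \emph{inner} faces, and so can
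be performed without inverting any element of the monoid.

The paper is arranged as follows. Section~\ref{sec:background} recalls
what we need about resolutions and orientals, and
Section~\ref{sec:cones} shows how to obtain resolutions from
collapsing schemes. Section~\ref{sec:garside} treats Garside families,
and Section~\ref{sec:artin} treats Artin monoids.
Appendix~\ref{sec:appendix} contains the proofs of two lemmas from
Section~\ref{sec:cones}.

\section{Background}
\label{sec:background}

All our $\omega$-categories are strict and globular; a general
reference is~\cite{Book}. We write $x \ast_i y$ for composition along
an $i$-cell, \emph{in diagrammatic order}, and identify a cell with
the identities on it where convenient. An
\emph{$(\omega,1)$-category} is an $\omega$-category in which each
$n$-cell with $n \geqslant 2$ has an inverse for $\ast_{n-1}$. We
write $L$ for the left adjoint to the inclusion of
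$(\omega,1)$-categories into $\omega$-categories.

A \emph{whiskering} is a succession of operations $a \ast_i (-)$ or
$(-) \ast_i a$, where $a$ is an $(i+1)$-cell. In an
$(\omega,1)$-category, such an operation with $i \geqslant 1$ is undone
by the corresponding operation for $a^{-1}$. We call a whiskering
\emph{invertible} if it involves only these operations and
identities. If $V$ is an invertible whiskering and $x,y$ are parallel
cells to which it applies, then $V$ induces a bijection from cells
$x \to y$ to cells $V(x) \to V(y)$.

Let $D_n$ be the free $\omega$-category on an $n$-cell. To
\emph{adjoin an $n$-cell} $z$ to an $(\omega,1)$-category $X$ is to
form a pushout $X \to X[z]$ of $L\partial D_n \to LD_n$. We call $X$
\emph{free} if it is obtained from the empty $(\omega,1)$-category by
a well-ordered sequence of such steps, and call the adjoined cells its
\emph{generators}. These may always be adjoined in order of dimension,
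so that $X$ is the free $(\omega,1)$-category on an
$(\omega,1)$-polygraph in the sense of~\cite{GM}. The generators of
dimension at most $n$ freely generate the $n$-skeleton of $X$, and
each non-identity $n$-cell is a $\ast_{n-1}$-composite of whiskerings
of $n$-generators and, if $n \geqslant 2$, their inverses.

We view a monoid $M$ as an $(\omega,1)$-category with one object.
Given an $\omega$-functor $\pi \colon X \to M$, we call $\pi(x) \in M$
the \emph{weight} of the cell $x$. Weights are multiplied by $\ast_0$
and left unchanged by the other compositions. Thus, if a generator $z$
occurs in an expression for $x$, then $\pi(z)$ is a \emph{factor} of
$\pi(x)$, in the sense that $\pi(x) = u\,\pi(z)\,v$ for some
$u,v \in M$.

\begin{Defn}
  \label{def:resolution}
  A \emph{(polygraphic) resolution} of $M$ is a free
  $(\omega,1)$-category $X$ with one object, together with an
  $\omega$-functor $\pi \colon X \to M$, such that:
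  \begin{enumerate}[(i)]
  \item each element of $M$ is the weight of a $1$-cell;
  \item for each $n \geqslant 1$, any two parallel $n$-cells of the
    same weight are the source and target of an $(n+1)$-cell.
  \end{enumerate}
  A \emph{coherent presentation} is defined in the same way, except
  that the generators have dimension at most $3$, and (ii) is imposed
  only for $n \leqslant 2$.
\end{Defn}

Any free $(\omega,1)$-category over $M$ admits a map over $M$ to any
resolution, defined one generator at a time. By~\cite{AMe}, there is a
model structure on $(\omega,1)$-categories whose cofibrations are
generated by the maps $L\partial D_n \to LD_n$, and whose weak
equivalences are those of~\cite{LMW}. When $X$ has one object,
conditions (i) and (ii) say precisely that $\pi$ is a weak
equivalence. We will use two facts which hold in any model
category~\cite[Propositions~13.1.2 and~17.9.1]{Hir}. First, the pushout
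along a cofibration of a weak equivalence between cofibrant objects is
a weak equivalence. Second, a levelwise weak equivalence between
transfinite sequences of cofibrations between cofibrant objects
induces a weak equivalence on colimits.

A resolution $X$ has a \emph{linearisation} $C(X)$. Here $C_n(X)$ is
the free abelian group on symbols $u[z]v$, for $u,v \in M$ and $z$ an
$n$-generator, and the weight of such a symbol is $u\,\pi(z)\,v$. Each
$n$-cell $x$ with $n \geqslant 1$ has a class
$\langle x \rangle \in C_n(X)$. This is $[z]$ for an $n$-generator
$z$, vanishes on identities, is additive for $\ast_i$ when
$i \geqslant 1$, and satisfies
$\langle x \ast_0 y \rangle = \langle x \rangle \pi(y) + \pi(x)\langle
y \rangle$. Writing $\star$ for the unique object, the differential is
the bimodule map with
\begin{equation*}
  d[z] =
  \begin{cases}
    \pi(z)[\star] - [\star]\pi(z) & \text{if $z$ has dimension $1$;}\\
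    \langle y \rangle - \langle x \rangle & \text{if
      $z \colon x \to y$ has dimension at least $2$.}
  \end{cases}
\end{equation*}
By~\cite[Section~5]{GM}, the part of $C(X)$ of any given weight is
exact in positive degrees.

Finally, we recall Street's \emph{orientals}~\cite{St}. The
$\omega$-category $\O(n)$ is freely generated by the non-empty subsets
of $\{0, \dots, n\}$. The subset $\{i_0 < \dots < i_k\}$ is a $k$-cell
running from the object $i_0$ to the object $i_k$. Its source is a
composite of whiskerings of its odd faces, and its target a composite
of whiskerings of its even faces, each face occurring once. By
induction on expressions, any cell running from $i$ to $j$ lies in the
face of $\O(n)$ spanned by $\{i, \dots, j\}$.

The orientals form a cosimplicial object, and so determine a nerve
functor $N$ from $\omega$-categories to simplicial sets, with a left
adjoint $c$. We write $F = Lc$. The inclusion
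$c(\partial\Delta^n) \to \O(n)$ adjoins a single $n$-cell, so that
$FK$ is free on the non-degenerate simplices of $K$. For a monoid,
$NM$ is the usual nerve, whose $n$-simplices are the lists
$(u_1, \dots, u_n)$ in $M$. We call $u_1 \cdots u_n$ the weight of
such a simplex.

\section{Cones and collapses}
\label{sec:cones}

We begin with a large resolution, the analogue of the bar
construction, and then explain how to shrink it. For the first step we
use the fact that each oriental is the cone on the previous one, which
we express by means of lax slices. We take the explicit description of
these from~\cite[Section~3]{BG}.

\begin{Defn}
  \label{def:slice}
  Let $b$ be an object of an $\omega$-category $X$. The \emph{lax
    slice} $X/b$ has as objects the pairs $(a, \hat a)$ with
  $\hat a \colon a \to b$ a $1$-cell. An $(n+1)$-cell with
  $i$-source $\cell m_i = (m_i, \hat m_i)$ and $i$-target
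  $\cell p_i = (p_i, \hat p_i)$ for $i \leqslant n$ is a pair
  $(x, \hat x)$, where $x \colon m_n \to p_n$ and
  \begin{equation}
    \label{eq:slice}
    \hat x \colon \hat m_n \to V_{n+1}(x) \ \text{ if $n$ is even,}
    \qquad
    \hat x \colon V_{n+1}(x) \to \hat p_n \ \text{ if $n$ is odd.}
  \end{equation}
  The whiskerings $V_i$ are given by $V_0(x) = x$ and
  \begin{equation*}
    V_{i+1}(x) =
    \begin{cases}
      V_i(x) \ast_i \hat p_i & \text{if $i$ is even;}\\
      \hat m_i \ast_i V_i(x) & \text{if $i$ is odd.}
    \end{cases}
  \end{equation*}
  We say that $(x, \hat x)$ \emph{lies over} $x$.
\end{Defn}

By~\cite[Chapters~6, 7 and~9]{AMa}, the lax slice is right adjoint to
the cone. In particular, $\omega$-functors $\O(n+1) \to X$ sending the
last object to $b$ correspond to $\omega$-functors $\O(n) \to X/b$,
naturally in $[n] \in \Delta$. Under this correspondence, restriction
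to the face $\{0, \dots, n\}$ becomes composition with the projection
$X/b \to X$. The following lemma is proved in the appendix.

\begin{Lemma}
  \label{lem:slice}
  If $X$ is an $(\omega,1)$-category, then so is $X/b$.
\end{Lemma}

\begin{Prop}
  \label{prop:bar}
  For any monoid $M$, the counit $\pi \colon FNM \to M$ is a
  resolution.
\end{Prop}
\begin{proof}
  Let $B = FNM$. This is free, and has one object $\star$. Each
  $m \in M$ gives a $1$-cell $[m]$ of weight $m$, which we also view
  as an object of $B/\star$; note that $[1]$ is an identity. It
  remains to prove Definition~\ref{def:resolution}(ii).

  We define an $\omega$-category $E$ with one object. For
  $k \geqslant 1$, a $k$-cell of $E$ is a family $(\xi_m)_{m \in M}$
  of $k$-cells of $B/\star$, all lying over the same cell $x$ of $B$,
  such that $\xi_m$ runs from the object $[\pi(x)m]$ to the object
  $[m]$. Boundaries, identities and compositions in positive
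  dimensions are taken componentwise, while if $\zeta$ lies over $y$,
  then
  \begin{equation*}
    (\xi \ast_0 \zeta)_m = \xi_{\pi(y)m} \ast_0 \zeta_m\rlap{ .}
  \end{equation*}
  The axioms follow from those of $B/\star$, and by
  Lemma~\ref{lem:slice}, $E$ is an $(\omega,1)$-category.

  We next construct a section of the projection $E \to B$. Each
  simplex $(u_1, \dots, u_n, m)$ of $NM$ gives an $\omega$-functor
  $\O(n+1) \to B$, and so an $\omega$-functor
  $\theta(u_1, \dots, u_n; m) \colon \O(n) \to B/\star$. Fix
  $u = (u_1, \dots, u_n)$. If $a$ is a cell of $\O(n)$ of positive
  dimension running from $i$ to $j$, then we may view it as a cell of
  the face $\O(j-i)$ spanned by $\{i, \dots, j\}$, and define a cell of
  $E$ by
  \begin{equation*}
    \sigma_u(a)_m = \theta(u_{i+1}, \dots, u_j; m)(a)\rlap{ .}
  \end{equation*}
  This assignation clearly respects boundaries, identities and the
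  compositions $\ast_k$ with $k \geqslant 1$. It also respects
  $\ast_0$: for if $i \leqslant j \leqslant l$, then by naturality the
  restrictions of $\theta(u_{i+1}, \dots, u_l; m)$ to
  $\{i, \dots, j\}$ and to $\{j, \dots, l\}$ are
  \begin{equation*}
    \theta(u_{i+1}, \dots, u_j;\, u_{j+1} \cdots u_l m)
    \qquad \text{and} \qquad
    \theta(u_{j+1}, \dots, u_l;\, m)\rlap{ .}
  \end{equation*}
  So $\sigma_u$ is an $\omega$-functor $\O(n) \to E$. A monotone map
  $\varphi \colon [p] \to [n]$ restricts to maps
  $\{i, \dots, j\} \to \{\varphi i, \dots, \varphi j\}$ preserving the
  last element, so that naturality also gives
  $\sigma_u \circ \O(\varphi) = \sigma_{\varphi^\ast u}$. We thus have
  a simplicial map $NM \to NE$, and by adjunction an $\omega$-functor
  $\sigma \colon B \to E$. It is a section of the projection, since
  this is so on each simplex.

  Now let $x$ and $y$ be parallel $(n+1)$-cells of $B$ of the same
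  weight $w$, where $n \geqslant 0$. The cells
  $\sigma(x)_1 = (x, \hat x)$ and $\sigma(y)_1 = (y, \hat y)$ of
  $B/\star$ both run from $[w]$ to $[1]$, and are parallel since
  $\sigma$ preserves boundaries. So by~\eqref{eq:slice}, $\hat x$ and
  $\hat y$ have either a common source or a common target. Composing
  one with the inverse of the other yields a cell
  $V_{n+1}(x) \to V_{n+1}(y)$. The only $1$-cell used in the
  whiskering $V_{n+1}$ is $\hat p_0 = [1]$, which is an identity. So
  $V_{n+1}$ is invertible, and we obtain a cell $x \to y$.
\end{proof}

To shrink this resolution, we cancel its generators in pairs. The
basic step is the following lemma, which is also proved in the
appendix.

\begin{Lemma}
  \label{lem:horn}
  For $0 < i < n$, the map $F\Lambda^n_i \to F\Delta^n$ induced by the
  horn inclusion is a trivial cofibration, and has a retraction.
\end{Lemma}

\begin{Defn}
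  \label{def:scheme}
  Let $K \subset NM$ be a non-empty simplicial subset. An \emph{inner
    collapsing scheme} relative to $K$ comprises:
  \begin{itemize}
  \item a partition of the non-degenerate simplices outside $K$ into
    \emph{essential}, \emph{redundant} and \emph{collapsible} ones;
  \item for each $n$, a bijection $x \mapsto x^+$ from redundant
    $n$-simplices to collapsible $(n+1)$-simplices, together with
    indices $1 \leqslant i(x) \leqslant n$ such that
    $x = d_{i(x)} x^+$;
  \item for each $n$, a function $\rho$ from redundant $n$-simplices
    to a well-ordered set, such that $\rho(d_k x^+) < \rho(x)$
    whenever $k \neq i(x)$ and $d_k x^+$ is redundant.
  \end{itemize}
\end{Defn}

\begin{Prop}
  \label{prop:collapse}
  Given an inner collapsing scheme relative to $K$, there is a
  resolution of $M$ obtained from $FK$ by adjoining one cell for each
  essential simplex, of the same dimension and weight.
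\end{Prop}
\begin{proof}
  We build $NM$ from $K$ as follows. For $n = 1, 2, \dots$ in turn, we
  first add the essential $n$-simplices, and then add the pairs
  $(x, x^+)$ with $x$ a redundant $n$-simplex, in a well-ordering along
  which $\rho$ does not decrease. At the start of stage $n$, all
  simplices of dimension less than $n$ and all collapsible
  $n$-simplices are present. So each essential simplex is attached
  along its boundary. When we reach the pair $(x, x^+)$, every face of
  $x^+$ other than the $i(x)$th is present, by the condition on
  $\rho$; so this pair is attached along an inner horn. Write
  $(K_\alpha)$ for the resulting transfinite sequence of simplicial
  sets.

  We define inductively a sequence of free $(\omega,1)$-categories
  $X_\alpha$ over $M$, together with compatible weak equivalences
  $q_\alpha \colon FK_\alpha \to X_\alpha$ over $M$. We start with the
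  identity on $FK$. If $K_{\alpha+1}$ adds an essential simplex, then
  we let $q_{\alpha+1}$ be the pushout of $q_\alpha$ along
  $FK_\alpha \to FK_{\alpha+1}$. This adjoins one cell to $X_\alpha$.
  If $K_{\alpha+1}$ fills an inner horn, then by Lemma~\ref{lem:horn},
  $FK_\alpha \to FK_{\alpha+1}$ is a weak equivalence with a
  retraction $r$. Here $r$ preserves weights, since each $1$-cell of
  $FK_{\alpha+1}$ is isomorphic to one from $FK_\alpha$. We take
  $X_{\alpha+1} = X_\alpha$ and $q_{\alpha+1} = q_\alpha r$. At limit
  ordinals, we take colimits.

  By the two facts on model categories recalled in
  Section~\ref{sec:background}, each $q_\alpha$ is a weak equivalence.
  We thus obtain a weak equivalence $q \colon FNM \to X$ over $M$,
  where $X$ has the stated generators. By Proposition~\ref{prop:bar}
  and two-out-of-three, $X \to M$ is a weak equivalence.
\end{proof}

In both of our applications, $M$ will be left-cancellative and have no
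invertible element other than $1$. The relation $u \preceq w$, meaning
that $w = uv$ for some $v$, is then a partial order, and we write
$u^{-1}w$ for the unique such $v$. Putting $x_k = u_1 \cdots u_k$, we
identify the non-degenerate simplices $(u_1, \dots, u_n)$ of $NM$ with
the chains
\begin{equation*}
  x = (x_1 \prec \dots \prec x_n) \qquad \text{with} \qquad
  x_0 := 1 \prec x_1\rlap{ .}
\end{equation*}
The weight of $x$ is $x_n$. For $k \geqslant 1$, the face $d_k x$ is
obtained by deleting $x_k$, while
$d_0 x = (x_1^{-1}x_2 \prec \dots \prec x_1^{-1}x_n)$.

\section{Garside families}
\label{sec:garside}

In this section, $M$ is a left-cancellative monoid with no invertible
element other than $1$. Of the equivalent definitions of a Garside
family in~\cite[Chapter~IV]{DDGKM}, we use the following.

\begin{Defn}
  A \emph{Garside family} in $M$ is a generating set $\G$ which
  contains $1$, is closed under right divisors, and is such that each
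  $w \in M$ has a greatest left divisor $H(w)$ in $\G$. We write
  $K_\G \subset NM$ for the simplicial subset of those
  $(u_1, \dots, u_n)$ for which each product $u_i \cdots u_j$ lies in
  $\G$, and put $\Gar_\ast(\G) = FK_\G$.
\end{Defn}

Since $\G$ is closed under right divisors, a chain $x$ lies in $K_\G$
just when each $x_k$ lies in $\G$. Since $\G$ generates, $H(w) \neq 1$
whenever $w \neq 1$. We write $\|w\|$ for the least $r$ such that $w$
is a product of $r$ elements of $\G$. The next lemma is
standard~\cite[Chapter~III]{DDGKM}; we include the short proof.

\begin{Lemma}
  \label{lem:length}
  If $u \preceq w$, then $\|u^{-1}w\| \leqslant \|w\|$. If $w \neq 1$,
  then $\|H(w)^{-1}w\| < \|w\|$.
\end{Lemma}
\begin{proof}
  We argue by induction on $r = \|w\|$, the case $r = 0$ being clear.
  Write $w = g_1 \cdots g_r$ with $g_k \in \G$, and let $h = H(w)$. As
  $g_1 \preceq h$, the element $h^{-1}w$ is a right divisor of
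  $g_2 \cdots g_r$, and the second claim follows by induction. For the
  first, it suffices to treat $u \in \G$. In this case $u \preceq h$,
  and $u^{-1}w = (u^{-1}h)(h^{-1}w)$ with $u^{-1}h \in \G$.
\end{proof}

\begin{Thm}
  \label{thm:garside}
  For any Garside family $\G$ in $M$, the $(\omega,1)$-category
  $\Gar_\ast(\G)$ is a polygraphic resolution of $M$.
\end{Thm}
\begin{proof}
  By Proposition~\ref{prop:collapse}, it suffices to give an inner
  collapsing scheme relative to $K_\G$ with no essential simplices.
  Let $x = (x_1 \prec \dots \prec x_n)$ be a chain outside $K_\G$, let
  $i$ be least with $x_i \notin \G$, and let $h = H(x_i)$. Then
  $x_{i-1} \preceq h \prec x_i$. We declare $x$ collapsible if
  $x_{i-1} = h$, which forces $i \geqslant 2$. Otherwise, we declare
  it redundant, and put $i(x) = i$ and
  \begin{equation*}
    x^+ = (x_1 \prec \dots \prec x_{i-1} \prec h \prec x_i \prec
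    \dots \prec x_n)\rlap{ .}
  \end{equation*}
  Inserting and deleting $h$ are mutually inverse operations, so that
  $x \mapsto x^+$ is a bijection.

  For $x$ redundant, write $y = x^+$, so that $y_i = h$ and
  $y_{i+1} = x_i$. Let $\nu$ be the number of entries of $x$ outside
  $\G$, and let $j \geqslant 1$ be least with
  $\|y_j^{-1}x_i\| < \|x_i\|$. By Lemma~\ref{lem:length}, we have
  $j \leqslant i$. We define
  \begin{equation*}
    \rho(x) = (\nu,\, \|x_i\|,\, j) \in \mathbb N^3\rlap{ ,}
  \end{equation*}
  ordered lexicographically, and consider the faces $d_k y$ with
  $k \neq i$.

  If $k \neq 0, i+1$, then $x_i$ is still the first entry of $d_k y$
  outside $\G$, and is still preceded by $h$; so $d_k y$ is
  collapsible. The face $d_{i+1} y$ has only $\nu - 1$ entries outside
  $\G$. Suppose finally that $d_0 y$ is redundant. Its entries are the
  $y_1^{-1}y_k$ for $k \geqslant 2$. As $\G$ is closed under right
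  divisors, at most $\nu$ of them lie outside $\G$. If exactly $\nu$
  do, then the first of these is $y_1^{-1}x_i$, in position $i$, and
  $\|y_1^{-1}x_i\| \leqslant \|x_i\|$. If equality holds here too,
  then $j > 1$. The $(j-1)$st entry of $(d_0 y)^+$ is then
  $y_1^{-1}y_j$, and
  \begin{equation*}
    \|(y_1^{-1}y_j)^{-1}(y_1^{-1}x_i)\| = \|y_j^{-1}x_i\| <
    \|y_1^{-1}x_i\|\rlap{ ,}
  \end{equation*}
  so that the last component of $\rho(d_0 y)$ is at most $j-1$. In
  every case, $\rho(d_0 y) < \rho(x)$.
\end{proof}

\begin{Rk}
  The $2$-generators of $\Gar_\ast(\G)$ have the form
  $[uv] \to [u] \ast_0 [v]$, and each $3$-generator joins the two
  resulting cells $[uvw] \to [u] \ast_0 [v] \ast_0 [w]$. On replacing
  the $2$-generators by their inverses, we see that the $3$-skeleton is
  the coherent presentation of~\cite{CDG}. In an Artin monoid
  $B^+(W)$, the canonical lifts of the elements of $W$ form a Garside
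  family~\cite{Mic}. The resulting resolution $\Gar_\ast(W)$ extends
  $\Gar_3(W)$, and has one $n$-generator for each list
  $(u_1, \dots, u_n)$ of non-identity elements of $W$ with
  $\ell(u_1 \cdots u_n) = \ell(u_1) + \dots + \ell(u_n)$.
\end{Rk}

\section{Artin monoids}
\label{sec:artin}

We come now to the smaller resolution. Its existence depends only on
least common multiples, and we prove it in that generality. Call a
monoid \emph{noetherian} if it has no infinite sequence $(w_k)$ with
$w_k = u_k w_{k+1} v_k$ and $(u_k, v_k) \neq (1,1)$ for all $k$. Such a
monoid has no invertible element other than $1$, and admits an
ordinal-valued function $\lambda$ which strictly decreases on passing
to a proper factor.

Let $M$ be left-cancellative and noetherian, and suppose that any two
elements $u,v$ with an upper bound for $\preceq$ have a least one
$u \vee v$. Fix a well-ordered generating set not containing $1$, and
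for $w \neq 1$, write $\md(w)$ for the first generator $a$ with
$a \preceq w$. We say that a chain $x$ is \emph{tight at $k$} if
\begin{equation*}
  x_k = x_{k-1} \vee \md(x_k)\rlap{ ,}
\end{equation*}
and \emph{tight} if it is so at each $k \geqslant 1$. Up to an exchange
of left and right, the tight chains are the cells of the order
resolution of Dehornoy and Lafont~\cite{DL}.

\begin{Prop}
  \label{prop:lcm}
  Under these hypotheses, $M$ has a resolution with one $n$-generator
  of weight $x_n$ for each tight chain $(x_1 \prec \dots \prec x_n)$,
  and no other generators of positive dimension.
\end{Prop}
\begin{proof}
  We give an inner collapsing scheme, relative to the vertex of $NM$,
  whose essential simplices are the tight chains. If $x$ is not tight,
  let $i$ be the first index at which it fails to be so, and let
  $a = \md(x_i)$. We declare $x$ collapsible if $a \preceq x_{i-1}$,
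  and redundant otherwise.

  If $x$ is redundant, then $z = x_{i-1} \vee a$ lies strictly between
  $x_{i-1}$ and $x_i$. We put $i(x) = i$, and obtain $x^+$ by inserting
  $z$. Since $a \preceq z \preceq x_i$, we have $\md(z) = a$. So $x^+$
  is tight at $1, \dots, i$ but not at $i+1$, and is collapsible.
  Conversely, if $x$ is collapsible, then $i \geqslant 2$ and
  $\md(x_{i-1}) = a$. Tightness at $i-1$ gives
  $x_{i-1} = x_{i-2} \vee a$, whence $a \not\preceq x_{i-2}$. So
  $d_{i-1}x$ is redundant, and $(d_{i-1}x)^+ = x$. This shows that
  $x \mapsto x^+$ is a bijection.

  For a redundant $n$-simplex $x$, write $a_k = \md(x_k)$, and define
  \begin{equation*}
    \rho(x) = (\lambda(x_n),\, a_1, \dots, a_n,\, n - i)\rlap{ ,}
  \end{equation*}
  ordered lexicographically. For $2 \leqslant k \leqslant i$, we have
  $a_{k-1} \preceq x_{k-1} \preceq x_k$ and
  $a_k \not\preceq x_{k-1}$; hence $a_1 > \dots > a_i$. Consider the
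  faces $d_k x^+$ with $k \neq i$.
  \begin{itemize}
  \item If $k = 0$ or $k = n+1$, then the weight becomes a proper
    factor of $x_n$, so that $\lambda$ decreases.
  \item If $0 < k < i$, then the weight and $a_1, \dots, a_{k-1}$ are
    unchanged, while $a_k$ is replaced by the smaller $a_{k+1}$.
  \item If $k = i+1 \leqslant n$, then the weight and all of
    $a_1, \dots, a_n$ are unchanged. The face is tight at
    $1, \dots, i$, so if it is redundant, then the last component of
    $\rho$ decreases.
  \item If $i+1 < k \leqslant n$, then the face is collapsible.
  \end{itemize}
  So we have an inner collapsing scheme, and
  Proposition~\ref{prop:collapse} applies.
\end{proof}

Now let $(W,S)$ be a Coxeter system, with Coxeter matrix $(m_{st})$ and
length function $\ell$, and fix a well-ordering of $S$.

\begin{Defn}
  The \emph{Artin monoid} $B^+(W)$ has generating set $S$, and a
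  relation $sts\cdots = tst\cdots$, with $m_{st}$ letters on each
  side, for each pair $s < t$ with $m_{st}$ finite. This is
  \emph{Artin's presentation}. A subset $T \subset S$ is
  \emph{spherical} if the subgroup $W_T$ it generates is finite. In
  this case, $\Delta_T \in B^+(W)$ is the element represented by the
  reduced words for the longest element of $W_T$.
\end{Defn}

The relations preserve both the length of a word and its set of
letters. So $B^+(W)$ is noetherian, and $\Delta_J$ can be a factor of
$\Delta_T$ only if $J \subset T$. We recall from~\cite{BS,Mic} that
$B^+(W)$ is cancellative, and that any two elements with an upper
bound have a least one. A finite subset $T \subset S$ has an upper
bound just when it is spherical, and its least upper bound is then
$\Delta_T$. Moreover, the left divisors of $\Delta_T$ are exactly the
elements represented by reduced words in $W_T$, and we identify them
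with the elements of $W_T$.

\begin{Thm}
  \label{thm:artin}
  Artin's presentation of $B^+(W)$ extends to a polygraphic resolution
  $\Art_\ast(W)$ whose generators are one cell $z_T$, of dimension
  $|T|$ and weight $\Delta_T$, for each spherical subset $T \subset S$.
  For $T = \{s_1 < \dots < s_n\}$, the linearised boundary of $z_T$ is
  \begin{equation}
    \label{eq:boundary}
    d[z_T] = \sum_{i=1}^n \;
    \sum_{u \Delta_{T \setminus s_i} v \,=\, \Delta_T}
    (-1)^{i + \ell(u)}\, u\,[z_{T \setminus s_i}]\,v\rlap{ .}
  \end{equation}
\end{Thm}
\begin{proof}
  We apply Proposition~\ref{prop:lcm} with generating set $S$. In a
  tight chain, the generators $a_k = \md(x_k)$ satisfy
  $a_1 > \dots > a_n$, and $x_k = \Delta_{\{a_1, \dots, a_k\}}$.
  Conversely, since the generators dividing $\Delta_J$ on the left are
  the elements of $J$, listing a spherical set in decreasing order
  gives a tight chain. So we obtain a resolution with the stated
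  generators, $z_\emptyset$ being the object. If $\{s,t\}$ is
  spherical, then there are exactly two words of weight
  $\Delta_{\{s,t\}}$, namely the two sides of the braid relation. They
  are joined by a $2$-cell, which can involve no $2$-generator other
  than $z_{\{s,t\}}$. Hence they are the source and target of
  $z_{\{s,t\}}$, and the $2$-skeleton is Artin's presentation.

  We prove~\eqref{eq:boundary} by induction on $n$, replacing $z_T$ by
  its inverse where necessary. The case $n = 1$ holds by definition.
  For $n \geqslant 2$, let $\Pi$ be the permutohedron of $W_T$, that
  is, the convex hull of the orbit of a point $p$ interior to the
  fundamental chamber. Its faces are the convex hulls of the sets
  $uW_J\,p$, where $J \subset T$ and $u$ is the shortest element of
  its coset $uW_J \subset W_T$. The pairs $(u,J)$ which arise are
  exactly those with $u\Delta_J \preceq \Delta_T$. So the faces of
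  $\Pi$ correspond to the basis elements $u[z_J]v$ of weight
  $\Delta_T$.

  We orient the face $(1,J)$ by the ordered basis
  $(sp - p)_{s \in J}$, and the face $(u,J)$ by transport along $u$.
  If $s$ is the $i$th element of $J$, then $(1, J \setminus s)$ has
  incidence number $(-1)^i$ in $(1,J)$. An element $u \in W_J$ acts on
  the face $(1,J)$ with determinant $(-1)^{\ell(u)}$, so that
  $(u, J \setminus s)$ has incidence number $(-1)^{i + \ell(u)}$. The
  cellular boundary map of $\Pi$ is therefore given
  by~\eqref{eq:boundary}.

  By induction, then, the part of the linearisation of weight
  $\Delta_T$ agrees in degrees less than $n$ with the cellular chain
  complex of the $(n-1)$-sphere $\partial\Pi$. In degree $n$ it is
  spanned by $[z_T]$. By exactness in degree $n-1$, the element
  $d[z_T]$ generates the group of $(n-1)$-cycles of $\partial\Pi$, and
  so is, up to sign, the right-hand side of~\eqref{eq:boundary}.
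\end{proof}

\begin{Rk}
  The proof gives a recursive description of the source and target of
  $z_T$ themselves. One starts from the boundary of the oriental on
  the tight chain of $T$, replaces each collapsible simplex by an
  identity, after the whiskering in the proof of
  Lemma~\ref{lem:horn}, and replaces each redundant simplex $x$ by the
  resulting composite of the other faces of $x^+$. When $S$ is finite,
  $\Art_\ast(W)$ has finitely many generators altogether. For the
  positive braid monoid on $r+1$ strands, it has $\binom rn$ in
  dimension $n$.
\end{Rk}

Our construction used an ordering of $S$, but the next result shows
that the resolution does not depend on this, nor on any other choice.

\begin{Thm}
  \label{thm:minimal}
  Let $X$ be any resolution of $B^+(W)$.
  \begin{enumerate}[(i)]
  \item $\Art_\ast(W)$ is a retract of $X$ over $B^+(W)$.
  \item For each spherical $T$, there is a generator of $X$ of
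    dimension $|T|$ and weight $\Delta_T$.
  \item If $X$ has just one such generator for each $T$, and no
    others, then there is exactly one map $\Art_\ast(W) \to X$ over
    $B^+(W)$, and it is invertible.
  \end{enumerate}
\end{Thm}
\begin{proof}
  Call a resolution \emph{minimal} if its generators are as in (iii).
  In a minimal resolution, a cell of weight $\Delta_T$ involves only
  the generators indexed by subsets of $T$, and so is an identity if
  its dimension exceeds $|T|$. By
  Definition~\ref{def:resolution}(ii), it follows that:
  \begin{equation}
    \label{eq:rigid}
    \text{any two parallel $|T|$-cells of weight $\Delta_T$ are equal.}
  \end{equation}
  Hence, by induction on dimension, two maps over $B^+(W)$ between the
  same minimal resolutions agree on every generator. So there is
  exactly one map from any minimal resolution to any other, which
  proves (iii). For (i), we choose maps $\Art_\ast(W) \to X$ and
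  $X \to \Art_\ast(W)$ over $B^+(W)$; their composite must be the
  identity.

  For (ii), let $n = |T| \geqslant 1$, and suppose that $X$ has no
  $n$-generator of weight $\Delta_T$. Each $n$-generator occurring in
  the image of $z_T$ then has as its weight a proper factor of
  $\Delta_T$. In $\Art_\ast(W)$, every $n$-cell of such a weight is an
  identity. Applying the retraction, we find that $z_T$ is an identity,
  which is absurd since $\langle z_T \rangle \neq 0$.
\end{proof}

It remains to see that our resolution extends the coherent
presentation $\Art_3(W)$ of~\cite{GGM}. All that we need to know about
the latter is that it satisfies the hypothesis of the following
result.

\begin{Prop}
  \label{prop:extend}
  Let $Q$ be a coherent presentation of $B^+(W)$ obtained from Artin's
  presentation by adjoining one $3$-cell $Z_T$ of weight $\Delta_T$
  for each spherical $T$ with $|T| = 3$. Then $Q$ is isomorphic to the
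  $3$-skeleton $A$ of $\Art_\ast(W)$, by a map which is the identity on
  $2$-skeleta.
\end{Prop}
\begin{proof}
  Since $Q$ and $A$ are both coherent, there are maps
  $\varphi \colon Q \to A$ and $\psi \colon A \to Q$ which are the
  identity on $2$-skeleta. By~\eqref{eq:rigid}, $\varphi\psi = 1$. We
  must show that $\psi\varphi(Z_T) = Z_T$ for each $T$.

  Whiskering $Z_T$ by the inverse of its source, we may assume that
  this source is the identity $1_b$ on a word $b$ of weight
  $\Delta_T$. Let $G$ be the group of $2$-cells $b \to b$, and let
  $\Gamma$ be the group, under $\ast_1$, of those $3$-cells of $Q$ with
  source $1_b$. We write $\ast_1$ as juxtaposition. Taking targets
  gives a homomorphism $t \colon \Gamma \to G$, and the interchange
  law gives
  \begin{equation}
    \label{eq:peiffer}
    \gamma \ast_2 \varepsilon =
    \bigl(\varepsilon\, t(\gamma)^{-1}\bigr)\,\gamma
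    \qquad \text{and} \qquad
    \gamma\,\delta = \bigl(t(\gamma)\,\delta\, t(\gamma)^{-1}\bigr)\,\gamma
  \end{equation}
  for all $\gamma, \delta \in \Gamma$ and all $3$-cells $\varepsilon$
  with source $t(\gamma)$. By the second equation, $\ker t$ is central.
  By~\eqref{eq:rigid}, each $g \in G$ is the target of a unique
  $3$-cell $1_b \to g$ in $A$, and applying $\psi$ to this cell gives a
  homomorphic section of $t$. So $\Gamma \cong \ker t \times G$.

  By consideration of weights, each element of $\Gamma$ is a
  $\ast_2$-composite of cells $g Z_T\, g'$, with $g, g' \in G$, and
  their $\ast_2$-inverses. So by the first equation
  of~\eqref{eq:peiffer}, $\Gamma$ is generated by the elements
  $g Z_T\, g^{-1}$. By the second equation and the surjectivity of $t$,
  these are all conjugate in $\Gamma$. Hence
  $\Gamma^{\mathrm{ab}} \cong \ker t \times G^{\mathrm{ab}}$ is cyclic.

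  On the other hand, $g \mapsto \langle g \rangle$ is a homomorphism
  from $G$ to a free abelian group. Since all words of weight
  $\Delta_T$ are joined by $2$-cells, the boundary of $z_T$ may be
  conjugated to an element of $G$, whose class is $d[z_T] \neq 0$. So
  $G^{\mathrm{ab}}$ is infinite, and therefore $\ker t$ is trivial. As
  $Z_T$ and $\psi\varphi(Z_T)$ are elements of $\Gamma$ with the same
  target, they are equal.
\end{proof}

\appendix
\section{Proofs of the lemmas on slices and horns}
\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:slice}]
  Let $n \geqslant 1$, and consider $(n+1)$-cells
  $(x, \hat x) \colon \cell m \to \cell p$ and
  $(y, \hat y) \colon \cell p \to \cell q$ of $X/b$. They have the same
  boundaries in dimensions less than $n$, and so the same whiskering
  $V = V_n$, which preserves $\ast_n$ and identities. Their composite
  has first component $x \ast_n y$, and second component
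  \begin{equation*}
    \hat x \ast_{n+1} (V(x) \ast_n \hat y) \ \text{ if $n$ is even,}
    \qquad
    (\hat x \ast_n V(y)) \ast_{n+1} \hat y \ \text{ if $n$ is odd.}
  \end{equation*}
  Identities are formed componentwise.

  Suppose that $n$ is even and that $(y, \hat y)$ is given. Put
  $x = y^{-1}$. Then $V(x) \ast_n \hat y$ is a cell
  $V(x) \ast_n \hat p \to \hat q$, and we let $\hat x$ be its inverse.
  The pair $(x, \hat x)$ is a cell $\cell q \to \cell p$, and
  $(x, \hat x) \ast_n (y, \hat y)$ is an identity. If $n$ is odd and
  $(x, \hat x)$ is given, we take instead $y = x^{-1}$ and
  $\hat y = (\hat x \ast_n V(y))^{-1}$. In either case, all
  $(n+1)$-cells have inverses on the same side, and so are invertible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:horn}]
  Let $Y = F\Lambda^n_i$ and $k = n-1$. We have $F\Delta^n = Y[x][y]$,
  where $x$ is the $k$-dimensional face omitting $i$, and $y$ is the
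  top cell. The face $x$ occurs exactly once in the boundary of $y$.
  So one of the source and target of $y$ is a cell $g$ of $Y$, and the
  other has the form
  \begin{equation*}
    V(x) = a_k \ast_{k-1} \bigl( \cdots \bigl(a_2 \ast_1 (a_1 \ast_0 x
    \ast_0 b_1) \ast_1 b_2\bigr) \cdots \bigr) \ast_{k-1} b_k\rlap{ ,}
  \end{equation*}
  where $a_j$ and $b_j$ are $j$-cells of $Y$. Since $0 < i < n$, both
  $x$ and $y$ run from the object $0$ to the object $n$. Hence $a_1$
  and $b_1$ are identities, and the whiskering $V$ is invertible.

  Let $h = V^{-1}(g)$, which is a cell of $Y$ parallel to $x$. In any
  $(\omega,1)$-category under $Y[x]$, the whiskering $V$ identifies
  cells between $x$ and $h$ with cells between $V(x)$ and $g$. So
  adjoining $y$ is the same as adjoining a cell between $x$ and $h$.
  It follows that $Y \to Y[x][y]$ is the pushout along $h$ of the
  inclusion $LD_k \to LD_{k+1}$ of the source or the target.

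  This inclusion is a cofibration, and has a retraction sending the top
  cell to an identity. To see that it is a weak equivalence, note that
  for $k \geqslant 1$, the $(\omega,1)$-category $LD_k$ has two objects,
  and its only non-trivial hom is the free $\omega$-groupoid on
  $D_{k-1}$. This $\omega$-groupoid is contractible, since it
  corresponds to the fundamental crossed complex of a ball with its
  hemispherical cell structure~\cite{AMe,BHS}. So the inclusion is
  bijective on objects and a weak equivalence on homs, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Book} D.~Ara, A.~Burroni, Y.~Guiraud, P.~Malbos,
  F.~M\'etayer and S.~Mimram, \emph{Polygraphs: From Rewriting to
    Higher Categories}, Cambridge University Press, 2025.

\bibitem{AMa} D.~Ara and G.~Maltsiniotis, Joint et tranches pour les
  $\infty$-cat\'egories strictes, \emph{M\'em. Soc. Math. Fr.} 165
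  (2020).

\bibitem{AMe} D.~Ara and F.~M\'etayer, The Brown--Golasi\'nski model
  structure on strict $\infty$-groupoids revisited, \emph{Homology
    Homotopy Appl.} 13 (2011).

\bibitem{BS} E.~Brieskorn and K.~Saito, Artin-Gruppen und
  Coxeter-Gruppen, \emph{Invent. Math.} 17 (1972).

\bibitem{Br} K.~S. Brown, The geometry of rewriting systems: a proof
  of the Anick--Groves--Squier theorem, in \emph{Algorithms and
    Classification in Combinatorial Group Theory}, Springer, 1992.

\bibitem{BHS} R.~Brown, P.~J. Higgins and R.~Sivera, \emph{Nonabelian
    Algebraic Topology}, European Mathematical Society, 2011.

\bibitem{BG} M.~Buckley and R.~Garner, Orientals and cubes,
  inductively, \emph{Adv. Math.} 303 (2016).

\bibitem{CMW} R.~Charney, J.~Meier and K.~Whittlesey, Bestvina's
  normal form complex and the homology of Garside groups,
  \emph{Geom. Dedicata} 105 (2004).

\bibitem{CDG} P.-L. Curien, A.~\DJ uri\'c and Y.~Guiraud, Coherent
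  presentations of monoids with a right-noetherian Garside family,
  \emph{J. Homotopy Relat. Struct.} 18 (2023).

\bibitem{DDGKM} P.~Dehornoy, with F.~Digne, E.~Godelle, D.~Krammer and
  J.~Michel, \emph{Foundations of Garside Theory}, European
  Mathematical Society, 2015.

\bibitem{DL} P.~Dehornoy and Y.~Lafont, Homology of Gaussian groups,
  \emph{Ann. Inst. Fourier} 53 (2003).

\bibitem{Del} P.~Deligne, Action du groupe des tresses sur une
  cat\'egorie, \emph{Invent. Math.} 128 (1997).

\bibitem{Dob} N.~Dobrinskaya, Configuration spaces of labeled
  particles and finite Eilenberg--MacLane complexes,
  \emph{Proc. Steklov Inst. Math.} 252 (2006).

\bibitem{GGM} S.~Gaussent, Y.~Guiraud and P.~Malbos, Coherent
  presentations of Artin monoids, \emph{Compos. Math.} 151 (2015).

\bibitem{Gui} Y.~Guiraud, \emph{Rewriting Methods in Higher Algebra},
  habilitation thesis, Universit\'e Paris~7, 2019.

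\bibitem{GM} Y.~Guiraud and P.~Malbos, Higher-dimensional
  normalisation strategies for acyclicity, \emph{Adv. Math.} 231
  (2012).

\bibitem{Hir} P.~S. Hirschhorn, \emph{Model Categories and Their
    Localizations}, American Mathematical Society, 2003.

\bibitem{KN} D.~Kapur and P.~Narendran, A finite Thue system with
  decidable word problem and without equivalent finite canonical
  system, \emph{Theoret. Comput. Sci.} 35 (1985).

\bibitem{LMW} Y.~Lafont, F.~M\'etayer and K.~Worytkiewicz, A folk
  model structure on omega-cat, \emph{Adv. Math.} 224 (2010).

\bibitem{Met} F.~M\'etayer, Resolutions by polygraphs, \emph{Theory
    Appl. Categ.} 11 (2003).

\bibitem{Mic} J.~Michel, A note on words in braid monoids,
  \emph{J. Algebra} 215 (1999).

\bibitem{Oz} V.~Ozornova, Discrete Morse theory and a reformulation of
  the $K(\pi,1)$-conjecture, \emph{Comm. Algebra} 45 (2017).

\bibitem{Pao} G.~Paolini, On the classifying space of Artin monoids,
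  \emph{Comm. Algebra} 45 (2017).

\bibitem{Sq} C.~C. Squier, The homological algebra of Artin groups,
  \emph{Math. Scand.} 75 (1994).

\bibitem{St} R.~Street, The algebra of oriented simplexes,
  \emph{J. Pure Appl. Algebra} 49 (1987).

\bibitem{TT} J.~Tao and R.~Travkin, Homotopical presentations of braid
  groups via reduced lifts, preprint, 2021.

\bibitem{Tits} J.~Tits, A local approach to buildings, in \emph{The
    Geometric V}ein, Springer, 1981.

\end{thebibliography}
\end{document}
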